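\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tP}{\widetilde P}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of Pixton classes and Moyal products]{Integrable equations of KdV type in any dimension: universality of generalized Pixton classes and Moyal products}
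\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the integrable Galilean invariant Hamiltonian perturbations of the KdV equation in an arbitrary number of space variables. The perturbations are formal, local and even in the dispersion parameter, and integrability means the existence of one additional integral. Up to a canonical Miura transformation, there are exactly two families. The first consists of the double ramification equations of explicit partial cohomological field theories, which generalize the Hodge class and the Pixton class. The second consists of the KdV equations over a Moyal algebra in the transverse variables. In $2+1$ dimensions the second family is empty, so every such equation comes from the moduli space of curves. This extends Hodge universality to higher dimensions and gives a converse to the theorem of Buryak and Rossi on the Pixton class and the noncommutative KdV hierarchy.
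\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, intersection numbers of psi classes on the moduli spaces $\oM_{g,n}$ of stable curves are governed by the KdV equation. Inserting Hodge classes deforms this equation without destroying its integrability. The Hodge universality conjecture of Dubrovin, Liu, Yang and Zhang \cite{DLYZ16} says that there are no other tau-symmetric deformations. At nonzero dispersion it was recently proved by Hern\'andez Iglesias \cite{HI26}, building on \cite{BR25}.

Buryak and Rossi discovered that $\oM_{g,n}$ also produces an equation with two space variables, the noncommutative KdV (ncKdV) equation
\begin{equation}\label{eq:ncKdV}
\frac{\d u}{\d t}=\d_x\left(\frac{u*u}{2}+\frac{\eps^2}{12}u_{xx}\right),\qquad
f*g=f\exp\left(\frac{i\eps\mu}{2}(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x})\right)g .
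\end{equation}
It belongs to the double ramification (DR) hierarchy of the Pixton class \cite{BR21}. They conjectured in \cite{BR22}, and proved in \cite{BR23}, that it controls the intersections of this class with psi classes. The general DR/DZ equivalence was established afterwards \cite{BLS24,BSS24}. These results lead from a cohomology class to an equation. In this paper, we go in the opposite direction and ask which integrable equations of this kind exist in several space variables, and which of them come from $\oM_{g,n}$.

Let $y=(y_1,\ldots,y_m)$. We consider equations
\begin{equation}\label{eq:general}
\frac{\d u}{\d t}=\d_x\frac{\delta H}{\delta u},\qquad
H=\int\left(\frac{u^3}{6}+\frac{c\,\eps^2}{24}uu_{xx}+\cdots\right)dx\,dy,\qquad c\ne0,
\end{equation}
where the dots stand for an arbitrary formal series in the derivatives of $u$. Each $\d_x$ comes with a factor $\eps$, each $\d_{y_j}$ with a factor $\mu$, and only even powers of $\eps$ occur. The dots do not involve $u$ itself, which expresses Galilean invariance. For hierarchies in one space variable with the bracket $\d_x$, this condition is equivalent to tau-symmetry \cite[Remark~3.3]{BR25}. We call \eqref{eq:general} integrable if it has an integral of the form $\int(u^4/24+\cdots)\,dx\,dy$.

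To every power series $r(z,a)$ in $z$ and $a\in\mbC^m$ with $r(0,a)=0$ and $r(-z,-a)=-r(z,a)$, we attach explicit tautological classes $\exp\Theta^r_g(a_1,\ldots,a_n)$ on $\oM_{g,n}$. On curves of compact type, they are the multiplicative Hodge classes if $r$ does not depend on $a$, and the Pixton class if $r=za^2/2$. Our main result, Theorem~\ref{theorem:main}, is the following.

\medskip
\noindent{\it Up to a canonical Miura transformation, an integrable equation \eqref{eq:general} is exactly one of the following:
\begin{enumerate}
\item the DR equation of the classes $c^g\exp\Theta^r_g$, for a unique series $r$;
\item the KdV equation over the Moyal algebra of a nonzero constant Poisson bracket in the variables $y_1,\ldots,y_m$, which is unique up to sign.
\end{enumerate}}
\medskip

For $m=1$ only the first case occurs. Thus, in $2+1$ dimensions, one extra conservation law forces the equation to have a normal form whose coefficients are integrals over $\oM_{g,n}$. For $m\ge2$ this is false, and the theorem lists all the exceptions. As applications, we describe the equations that reduce to $u_t=uu_x$ at $\eps=0$, and we characterize \eqref{eq:ncKdV} among them by a scaling symmetry.

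For $m=0$ the theorem recovers the even case of the result of \cite{HI26}. Our proof shares its scheme with that paper: one linearizes at the first two KdV Hamiltonians, passes to symbols, and extracts a differential equation from the terms of degree five. The use of symbols and resonances goes back to \cite{GD75,ZS80,SW98}. Three new problems appear for $m>0$. The leading part of $H$ need not be the KdV Hamiltonian: it defines a Jordan algebra, as in the work of Svinolupov \cite{Svi91}, and these algebras have to be classified. A first order deformation is no longer determined by its dispersion relation, and its cubic term involves an unknown function of two transverse momenta. Finally, the Moyal equations have to be proved rigid. We do not treat $c=0$, odd powers of $\eps$, or nonlocal equations such as KP; for the latter see, e.g., \cite{FMN09}.

\section{Hamiltonians of KdV type and the Moyal family}

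In this section, we set up the classification problem and recall the KdV hierarchy over a Moyal algebra.

\subsection{Local functionals and their symbols}

Fix $m\ge0$. A {\it local functional} is a formal integral $\int f\,dx\,dy$, where $f$ is a power series with constant complex coefficients in $u$ and its derivatives with respect to $\eps\d_x$ and $\mu\d_{y_j}$. We take $f$ modulo total derivatives and modulo terms of degree less than $2$. A local functional can be uniquely written as
$$
F=\sum_{n\ge2}\frac1{n!}\int F_n(\xi_1,\ldots,\xi_n)\,u\cdots u\;dx\,dy,
$$
where $\xi_j=(k_j,a_j)\in\mbC\times\mbC^m$ stands for the operator $(\eps\d_x,-i\mu\d_y)$ acting on the $j$-th factor. The {\it symbol} $F_n$ is a symmetric power series on the subspace $\sum\xi_j=0$, and we often omit its last argument. For $J\subset[n]:=\{1,\ldots,n\}$, put
$$
\xi_J=(k_J,a_J):=\sum_{j\in J}\xi_j,\qquad F[J]:=F_{|J|+1}\big((\xi_j)_{j\in J},-\xi_J\big).
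$$
The Poisson bracket $\{F,G\}:=\int\frac{\delta F}{\delta u}\,\eps\d_x\frac{\delta G}{\delta u}\,dx\,dy$ and its derivation $\d_u:=\frac{\d}{\d u}$ are given by
\begin{equation}\label{eq:bracket}
\{F,G\}_n=\sum_{\emptyset\ne J\subsetneq[n]}k_J\,F[J^c]\,G[J],\qquad
(\d_uF)_n=F_{n+1}(\xi_1,\ldots,\xi_n,0).
\end{equation}
The part of $F_n$ of degree $l$ in the variables $k_j$ has {\it weight} $2n+l$. The bracket has weight $-3$. A functional is {\it even} or {\it odd} according to the parity of its weights, which is its parity in $\eps$.

\begin{definition}
A {\it Hamiltonian of KdV type} is an even local functional $H$ such that
$$
H|_{\eps=\mu=0}=\int\frac{u^3}{6}\,dx\,dy,\qquad \d_uH=\int\frac{u^2}{2}\,dx\,dy,\qquad H_2|_{a=0}=\frac{c}{12}k^2+O(k^4),\quad c\ne0 .
$$
It is {\it integrable} if $\{H,H'\}=0$ for a local functional $H'$ with $H'|_{\eps=\mu=0}=\int\frac{u^4}{24}\,dx\,dy$.
\end{definition}

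Replacing $H'$ by its even part, we can always assume that it is even.

Let $\fg$ be the Lie algebra of odd functionals $K$ with $\d_uK=0$, where we allow the quadratic symbol to be $K_2=\nu(\xi)/k$ for any power series $\nu$ that is odd in $\xi$ and even in $k$. The flow $u_\tau=\eps\d_x\frac{\delta K}{\delta u}$ is still local. If $K$ is quadratic, then $\{K,F\}_n=-F_n\sum_i\nu(\xi_i)$. Every homogeneous component of $\{K,\cdot\}$ either raises the weight, or preserves it and raises the degree in $a$. So the operators $\exp\{K,\cdot\}$, $K\in\fg$, are well defined and form a group. They are induced by Miura transformations that preserve the bracket and commute with $\d_u$, and they act on the set of integrable Hamiltonians of KdV type. Two Hamiltonians are {\it equivalent} if they lie in the same orbit.

\subsection{The Moyal family}\label{subsection:Moyal}

For a skew-symmetric bilinear form $\sigma$ on $\mbC^m$, let $*_\sigma$ be the Moyal product with the symbol $e^{\sigma(a_1,a_2)}$. It involves only the $y$-derivatives. Put
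$$
H^{c,\sigma}:=\int\left(\frac{u*_\sigma u*_\sigma u}{6}+\frac{c\,\eps^2}{24}uu_{xx}\right)dx\,dy .
$$
Its cubic symbol is $\cosh\sigma(a_1,a_2)$. The KdV hierarchy exists over any associative algebra with a trace (see, e.g., \cite{OS98,DM00}). We normalize it by $c=4$. Then its Hamiltonians $h_d$, $d\ge0$, pairwise commute, $h_d$ is the integral of a $*_\sigma$-polynomial of weight $2d+4$ in the $x$-derivatives of $u$, and
\begin{equation}\label{eq:hd}
h_0=\int\frac{u^2}{2}\,dx\,dy,\qquad h_1=H^{4,\sigma},\qquad \d_uh_d=h_{d-1},\qquad (h_d)_2=\frac{k^{2d}}{(2d+1)!!}.
\end{equation}
For $\sigma=0$ this is the usual KdV hierarchy, with $y$ as a parameter.

\section{Generalized Pixton classes and the classification theorem}

Here, we construct the geometric family and state our main result. We use the standard notation for the classes $\psi_i$, $\kappa_p$, $\lambda_g$ and $\DR_g$. For partial cohomological field theories (CohFTs) and for tameness, see \cite[Section~4.1]{BR22}. Recall that $\lambda_g$ vanishes on the divisor of curves with a nonseparating node, that $\lambda_g^2=0$ for $g\ge1$, and that by Hain's formula \cite{Hai13,JPPZ17}
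\begin{equation}\label{eq:Hain}
\lambda_g\DR_g(k_1,\ldots,k_n)=\lambda_g\frac{\theta^g}{g!},\qquad
\theta=\theta(k_1,\ldots,k_n):=\sum_i\frac{k_i^2\psi_i}{2}-\frac14\sum_{h,I}k_I^2\,\delta^I_h .
\end{equation}

Call a series $r(z,a)=\sum_{p\ge1}r_p(a)z^p$, $r_p\in\mbC[[a]]$, {\it admissible} if $r_p(-a)=(-1)^{p+1}r_p(a)$ for all $p$. For $A=(a_1,\ldots,a_n)$ with $\sum a_i=0$, define
\begin{equation}\label{eq:Theta}
\Theta^r_g(A):=\sum_{i=1}^nr(\psi_i,a_i)-\sum_{p\ge1}r_p(0)\kappa_p-\frac12\sum_{h,I}(\gl_{h,I})_*\frac{r(\psi',-a_I)+r(\psi'',a_I)}{\psi'+\psi''}.
\end{equation}
The last sum runs over all gluing maps $\gl_{h,I}\colon\oM_{h,|I|+1}\times\oM_{g-h,|I^c|+1}\to\oM_{g,n}$, and $\psi',\psi''$ are the psi classes at the node on the two factors. The fraction is a power series because $r$ is admissible.

\begin{proposition}
The classes $c^g\exp\Theta^r_g(\mu a_1,\ldots,\mu a_n)$, extended by zero when $\sum a_i\ne0$, form a tame partial CohFT over $\mbC[[\mu]]$ with the basis $\{e_a\}_{a\in\mbZ^m}$, the unit $e_0$ and the metric $\eta_{ab}=\delta_{a+b,0}$.
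\end{proposition}
\begin{proof}
Symmetry, tameness and the value on $\oM_{0,3}$ are clear. The rest is the usual verification for an $R$-matrix action \cite[Section~2]{PPZ15}, without the loop term. In the pullback of \eqref{eq:Theta} by $\gl_{h,I}$, the excess class $-\psi'-\psi''$ produces the term $r(\psi',-a_I)+r(\psi'',a_I)$. Hence
\begin{equation}\label{eq:additive}
\gl_{h,I}^*\Theta^r_g(A)=\Theta^r_h\big((a_i)_{i\in I},-a_I\big)+\Theta^r_{g-h}\big((a_i)_{i\notin I},a_I\big).
\end{equation}
For the forgetful map $\pi$, we have $\pi^*\kappa_p=\kappa_p-\psi_{n+1}^p$ and $\pi^*\psi_i^p=\psi_i^p-(\gl_{0,\{i,n+1\}})_*(\psi'')^{p-1}$. These corrections are exactly the new terms of $\Theta^r_g(A,0)$. The analogous corrections at the two branches of a node cancel, since the fraction $E(\psi',\psi'')$ in \eqref{eq:Theta} satisfies $(z+w)E(z,w)=zE(z,0)+wE(0,w)$. So $\pi^*\Theta^r_g(A)=\Theta^r_g(A,0)$.
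\end{proof}

Consider the DR Hamiltonians of this theory that correspond to the unit. After the substitution $u=\sum u^ae^{ia\cdot y}$, they become local functionals $H^{c,r}_d$, $d\ge0$, with the symbols
$$
(H_d^{c,r})_n=\sum_{g\ge0}c^g\int_{\oM_{g,n+1}}\psi_0^d\,\lambda_g\DR_g(0,k_1,\ldots,k_n)\exp\Theta^r_g(0,a_1,\ldots,a_n).
$$
They pairwise commute, by \cite{Bur15} and \cite[Section~9.1]{BDGR18}; see \cite{BR21} and \cite[Section~4.4]{BR22} for the case of infinite rank. The string and dilaton equations give $H^{c,r}_0=h_0$, $\d_uH^{c,r}_d=H^{c,r}_{d-1}$, and
\begin{equation}\label{eq:H1}
(H_1^{c,r})_n=\sum_{g\ge0}(2g-2+n)\,c^g\int_{\oM_{g,n}}\lambda_g\DR_g(k_1,\ldots,k_n)\exp\Theta^r_g(a_1,\ldots,a_n).
\end{equation}
By a dimension count, the part of $\exp\Theta^r_g$ in $H^{2p}$ contributes to $H^{c,r}_d$ in weight $2d+4+2p$. The part with $p=0$ gives the KdV Hamiltonians \cite{Bur15}. In particular, $H^{c,r}_1$ is an integrable Hamiltonian of KdV type.

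For $m=1$ and $r=za^2/2$, we have $\Theta^r_g=\theta$. So $\exp\Theta^r_g$ agrees with the Pixton class on curves of compact type, and $H_1^{1,r}$ is the Hamiltonian of \eqref{eq:ncKdV} by \cite[Theorem~4.1]{BR21}.

\begin{theorem}\label{theorem:main}
Every integrable Hamiltonian of KdV type is equivalent to one of the following:
\begin{enumerate}
\item $H_1^{c,r}$, where $c\ne0$ and $r$ is admissible;
\item $H^{c,\sigma}$, where $c\ne0$ and $\sigma\ne0$.
\end{enumerate}
Apart from the equality $H^{c,\sigma}=H^{c,-\sigma}$, these Hamiltonians are pairwise inequivalent. In particular, for $m=1$ the equivalence classes are in bijection with the pairs $(c,r)$.
\end{theorem}

\begin{remark}
The DR/DZ equivalence \cite{BLS24,BSS24} applies to the theories in case (1). So in that case the generating series of the integrals $c^g\int_{\oM_{g,n}}\exp\Theta^r_g\prod\psi_i^{d_i}$ gives, after a Miura transformation, a solution of the equation. In this sense, in $2+1$ dimensions every integrable equation of KdV type has its own Witten--Kontsevich theorem.
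\end{remark}

The proof occupies the next three sections. Rescaling $\eps$, we assume there that $c=4$.

\section{The leading term and Jordan algebras}

The goal of this section is to show that, up to equivalence, the part of lowest weight of an integrable Hamiltonian is $H^{4,\sigma}$ for some $\sigma$, possibly zero.

\subsection{The equations of low degree}

On the hyperplane $k_1+\cdots+k_n=0$, put
$$
\omega_1:=\frac13\sum k_i^3,\qquad\omega_2:=\frac1{15}\sum k_i^5,\qquad q:=\frac16\sum k_i^2 .
$$
We regard $q$ as a symbol, so that $q[J]$ is defined. In terms of the elementary symmetric polynomials, $\omega_1=e_3$ and $\omega_2=qe_3+e_5/3$. Thus $\omega_2=q\,\omega_1$ for $n\le4$. We have $\omega_1=k_1k_2k_3$ for $n=3$, and
\begin{equation}\label{eq:omega4}
\omega_1=-(k_1+k_2)(k_1+k_3)(k_2+k_3)=3k_J\big(q[J]-q[J^c]\big)\qquad\text{for $n=4$, $|J|=2$}.
\end{equation}
For $n=5$, the polynomials $\omega_1$ and $\omega_2$ are coprime, because no $k_i$ divides $e_3$. Restricting to $k_6=\cdots=k_n=0$, we see that they are coprime for all $n\ge5$.

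Let $C(a_1,a_2)$ be a cubic symbol that does not depend on the $k_i$ and satisfies $C(a,0)=1$. Define $h^C_1$ and $h_2^C$ by the nonzero symbols
$$
(h^C_1)_2=\frac{k^2}{3},\quad(h^C_1)_3=C;\qquad
(h^C_2)_2=\frac{k^4}{15},\quad(h^C_2)_3=qC,\quad(h^C_2)_4=\frac16\sum_{|J|=2}C[J]C[J^c].
$$
By \eqref{eq:bracket} and \eqref{eq:omega4}, the bracket $\{h^C_1,h^C_2\}$ vanishes in degrees $n\le4$, and
\begin{equation}\label{eq:S}
\{h^C_1,h^C_2\}_5=\frac13\sum_{l=1}^5k_lS_l,\qquad S_l:=\sum_{\{J,J'\}}C[J]\,C[J']\,C(a_J,a_{J'}),
\end{equation}
where the last sum runs over the three splittings of $[5]\setminus\{l\}$ into two pairs. A functional commuting with $h_1^C$ is determined by its quadratic symbol, since $\omega_1\ne0$ for $n\ge3$. Hence for $C=\cosh\sigma$ we have $h_1^C=h_1$ and $h_2^C=h_2$. In this case, we will study the linearized equation
\begin{equation}\label{eq:cocycle}
\{F,h_2\}=\{G,h_1\}.
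\end{equation}

\begin{lemma}\label{lemma:low}
Let $C=\cosh\sigma$, and suppose that \eqref{eq:cocycle} holds in degrees $3$ and $4$. Then $F_2$ and $G_2$ do not depend on $a$. If $F_2=G_2=0$, then
\begin{equation}\label{eq:G34}
G_3=qF_3,\qquad G_4=qF_4+\frac13\sum_{|J|=2}C[J]F[J^c].
\end{equation}
Every local functional commuting with $h_1$ is a linear combination of the $h_d$. In particular, it is even.
\end{lemma}
\begin{proof}
The equation of degree $3$ is
$$
k_1k_2k_3(G_3-qF_3)=C\sum_ik_i\big(G_2(\xi_i)-qF_2(\xi_i)\big).
$$
At $k_3=0$ it says that $G_2-\frac{k^2}{3}F_2$ takes the same value at $(k,a_1)$ and $(-k,a_2)$. So this function is even in $k$ and independent of $a$. Subtracting from $G$ a combination of the $h_d$, we make it zero. Then $G_3=qF_3+\frac13C\sum F_2(\xi_i)$. By \eqref{eq:omega4}, the equation of degree $4$ becomes
$$
\omega_1\Big(G_4-qF_4-\frac13\sum_{|J|=2}C[J]F[J^c]\Big)=\frac13\sum_{i\ne j}C[\{i,j\}]\,C[\{i,j\}^c]\,k_jF_2(\xi_i).
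$$
At $(k_1,\ldots,k_4)=(k,-k,0,0)$ and $a_3=a_4$, it gives $F_2(k,a_1)=F_2(-k,a_2)$. This proves the first two claims. For the last one, take $F=0$.
\end{proof}

\subsection{The part of lowest weight}

Let $H$ be an integrable Hamiltonian of KdV type with an integral $H'$. The components of $H$ of weight $6+2p$ and of $H'$ of weight $8+2p$ are said to have {\it level} $p$. Put $C:=H_3|_{k_i=0}$. Since $\d_uH=h_0$, we have $C(a,0)=1$.

\begin{lemma}\label{lemma:leading}
The pair $(H,H')$ equals $(h_1^C,h_2^C)$ plus terms of positive level.
\end{lemma}
\begin{proof}
Let $F=H-h_1^C$ and $G=H'-h_2^C$. In degrees $3$ and $4$, we have $\{F,h^C_2\}-\{G,h^C_1\}+\{F,G\}=0$. Decompose $F$ and $G$ by the level $p$ and by the degree $j$ in $a$. The components of $F$ with $p\le0$ are quadratic and have $j>0$.

Suppose that $(F,G)$ has a nonzero component with $p\le0$. Choose one with minimal $j$, and then with minimal $p$. The bracket $\{F,G\}$ does not contribute to the $(j,p)$-part of the equation. Indeed, one of the two factors would have nonpositive level, hence degree $j$ and level at least $p$. The other would have degree $0$ and nonpositive level. Then $j=0$, and $F$ would have a component of degree $0$ and nonpositive level.

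So the chosen component satisfies \eqref{eq:cocycle} with $\sigma=0$ in degrees $3$ and $4$, and it has no terms of degree greater than $4$. If $j>0$, it vanishes by Lemma~\ref{lemma:low}. If $j=0$, its $F$-part is zero and its $G$-part is a multiple of $h_{p+2}$. This multiple is zero because $G$ vanishes at $\eps=\mu=0$. In both cases we get a contradiction.
\end{proof}

\begin{proposition}\label{proposition:Jordan}
There exist an odd series $\nu(a)$ and a skew-symmetric bilinear form $\sigma$ such that $C\exp\big(\sum_{i=1}^3\nu(a_i)\big)=\cosh\sigma(a_1,a_2)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:leading}, $\{h_1^C,h_2^C\}=0$. So all the $S_l$ in \eqref{eq:S} are equal. The equality $S_4=S_5$ is the multilinear Jordan identity for the commutative product $e_a\circ e_b=C(a,b)e_{a+b}$. In a Jordan algebra, the commutator of two multiplication operators is a derivation \cite{Jac68}. This is a multilinear consequence of the Jordan identity, so it holds for symbols. Thus the series $\Delta(a):=C(b',a)C(b,a+b')-C(b,a)C(b',a+b)$ satisfies
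\begin{equation}\label{eq:derivation}
C(a,a')\Delta(a+a')=\Delta(a)C(a+b+b',a')+\Delta(a')C(a,a'+b+b').
\end{equation}

The part of $C(a,b)$ that is linear in $b$ is a $1$-form $\alpha$ in the variable $a$. Its coefficients vanish at $0$, and they are even because $C(a,b)=C(-a-b,b)$. The part of \eqref{eq:derivation} that is bilinear in $b,b'$ says that the coefficients of $d\alpha$ are additive, hence linear. So $d\alpha$ depends only on the cubic Taylor term of $C$. Multisymmetric polynomials are generated by power sums \cite{Wey39}, and $a_1+a_2+a_3=0$. Therefore this term is $\sum\nu_3(a_i)$ for a cubic form $\nu_3$, and it contributes the exact form $-d\nu_3$ to $\alpha$. Hence $\alpha=d\nu$ with $\nu$ odd. Multiplying $C$ by $\exp\sum\nu(a_i)$, which preserves the Jordan identity, we achieve $\alpha=0$.

Now take the part of \eqref{eq:derivation} that is bilinear in $b'$ and $a'$. It says that the Hessian of $a\mapsto C(a,b)$ equals $C(a,b)Q_b$, where $Q_b$ is the Hessian at $a=0$. Restricting to lines through the origin, we get
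$$
C(a,b)=\cosh\sqrt{R(a,b)},\qquad R(a,b):=Q_b(a,a).
$$
Since $C$ is symmetric, so is $R$. Hence $R$ is quadratic in $b$ as well as in $a$. The fourth derivative of $C$ at $a=0$ is $Q_b\otimes Q_b$, and it is a symmetric tensor. So $Q_b$ has rank at most one. By the Gauss lemma, $R$ is either the square of a bilinear form, or $\ell(a)^2$ times a quadratic form in $b$, with $\ell$ linear. In the second case, the symmetry of $R$ makes it a multiple of $\ell(a)^2\ell(b)^2$. So $R=\sigma^2$ with $\sigma$ bilinear in both cases. Finally, $C(a,-a)=1$ gives $\sigma(a,a)=0$.
\end{proof}

\section{First order deformations}

In this section, $C=\cosh\sigma$, and we solve \eqref{eq:cocycle} under the condition $\d_uF=0$.

Put $DK:=\{K,h_1\}$. A {\it cocycle of level $p$} is a local functional $F$ of weight $6+2p$ satisfying \eqref{eq:cocycle} for some local $G$. By the Jacobi identity, $DK$ is a cocycle for every local $K$ of weight $3+2p$. We call it a {\it coboundary}. Coboundaries have no quadratic part. A cocycle is {\it Galilean} if $\d_uF=0$. Since $\{\cdot,h_0\}=0$, the operator $\d_u$ commutes with $D$, and it takes a solution $(F,G)$ of \eqref{eq:cocycle} to the solution $(\d_uF,\d_uG-F)$.

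If $\rho(a)z^p$ is admissible, denote by $F^\rho$ the level $p$ part of $H_1^{4,\rho z^p}$. It is linear in $\rho$, and it is a Galilean cocycle for $\sigma=0$.

\begin{theorem}\label{theorem:linear}
Let $F$ be a Galilean cocycle of level $p\ge1$.
\begin{enumerate}
\item If $\sigma=0$, then $F=F^\rho+DK$ for some $K\in\fg$ and a unique $\rho$.
\item If $\sigma\ne0$, then $F=DK$ for some $K\in\fg$.
\end{enumerate}
\end{theorem}

\subsection{Resonant parts}

Let $F$ be a cocycle of level $p\ge1$ with $F_2=0$. By Lemma~\ref{lemma:low}, we can and will choose $G$ with $G_2=0$. Define $P$ and $N$ by
$$
F_3\big((k,a_1),(-k,a_2),(0,a_3)\big)=k^{2p}P(a_1,a_2),\qquad N:=F_4\big((k,a_1),(-k,a_2),(k',a_3),(-k',a_4)\big).
$$
We say that $F$ is {\it reduced} if it is Galilean, $F_2=0$, and $F_3|_{a_3=0}=O(k_3^2)$.

\begin{lemma}\label{lemma:reduction}
Let $F$ be a cocycle of level $p\ge1$ with $F_2=0$.
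\begin{enumerate}
\item If $P=0$, then $F_3$ can be removed by subtracting a coboundary.
\item If $F_3=0$ and $N=0$, then $F$ is a coboundary.
\item If $F=DK$ is Galilean, then $K\in\fg$.
\item If $F$ is Galilean, then $F-DK$ is reduced for some quadratic $K$.
\item If $F$ is a reduced coboundary, then $P=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_n$ be the lowest nonzero symbol. If $F_n=\omega_1K_n$, it is removed by subtracting $DK_n$. By symmetry, $\omega_1$ divides $F_3$ when $P=0$, and it divides $F_4$ when $N=0$. If $n\ge5$, then $G$ has no terms of degree less than $n$, so $\omega_2F_n=\omega_1G_n$ and again $\omega_1$ divides $F_n$. The weight bounds $n$, and we obtain (1) and (2).

In (3), the functional $\d_uK$ is odd and commutes with $h_1$. So it is zero by Lemma~\ref{lemma:low}.

If $F$ is Galilean, then $F_3|_{a_3=0}=k_3k_1^{2p-1}\ell(a_1)+O(k_3^2)$, where $\ell$ is odd by the symmetry of $F_3$. For $K\in\fg$ of weight $3+2p$ with $K_2=\nu/k$, we have
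$$
(DK)_3=k_1k_2k_3K_3-C\sum\nu(\xi_i),\qquad (DK)_3|_{a_3=0}=k_3\,\d_k\nu(\xi_1)+O(k_3^2).
$$
The choice $\nu=k^{2p}\ell(a)/2p$ proves (4). If $DK$ is reduced, then $\nu=0$, which proves (5).
\end{proof}

The next proposition is the main step. It shows that the resonant cubic term is determined by a function of a single transverse momentum.

\begin{proposition}\label{proposition:key}
Let $F$ be a reduced cocycle of level $p\ge1$. Then
$$
P(a_1,a_2)=C(a_1,a_2)M(a_3),\qquad M(0)=0,\qquad M(-a)=(-1)^{p+1}M(a),
$$
where $a_3=-a_1-a_2$. If $M=0$, then $F$ is a coboundary.
\end{proposition}
\begin{proof}
We write $F=DK$, where $K$ has symbols that are rational in the $k_i$, and compare the residues of $K$. All statements about poles refer to each coefficient of the expansion in the $a_i$. The notation $\xi_n\to0$ means that we first put $a_n=0$ and then let $k_n\to0$.

\smallskip
{\it Step 1: the rational primitive.} Put $K_2=0$ and define $K_n$, $n\ge3$, by
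\begin{equation}\label{eq:K}
\omega_1K_n=F_n-\sum_{|J|=2}k_J\,C[J]\,K[J^c].
\end{equation}
Then $DK=F$. In particular,
\begin{equation}\label{eq:K34}
K_3=\frac{F_3}{k_1k_2k_3},\qquad\omega_1K_4=F_4-\sum_{i<j}C[\{i,j\}^c]\,\frac{F_3(\xi_i,\xi_j)}{k_ik_j}.
\end{equation}
The Jacobi identity for \eqref{eq:bracket} is a formal identity, valid for rational symbols too. It gives $D(\{K,h_2\}-G)=0$. The functional $\{K,h_2\}-G$ has no quadratic part, so $\{K,h_2\}=G$.

By \eqref{eq:K34}, the only poles of $K_3$ and $K_4$ are simple poles along the hyperplanes $k_i=0$ and $k_i+k_j=0$. The equations $DK=F$ and $\{K,h_2\}=G$ show that the same is true for $\omega_1K_5$ and $\omega_2K_5$. Since $\omega_1$ and $\omega_2$ are coprime, it is true for $K_5$.

Moreover, $K_n\to0$ as $\xi_n\to0$. For $n=3$, this holds because $F$ is reduced. For $n\ge4$, use induction in \eqref{eq:K}. The term $F_n$ and the terms with $n\notin J$ tend to zero. The terms with $n\in J$ add up in the limit to $(k_1+\cdots+k_{n-1})K_{n-1}=0$. The limit of $\omega_1$ is nonzero.

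\smallskip
{\it Step 2: the residues.} Let $n=4$ or $5$, and put $s=k_1+k_2$ and $t=-s-k_n$. Thus $t=k_3$ for $n=4$, and $t=k_3+k_4$ for $n=5$. By Step 1, near a generic point of $\{s=t=0\}$ we have
$$
K_n|_{a_n=0}=\frac{s+t}{st}W=\frac Ws+\frac Wt
$$
with $W$ regular. Hence
\begin{equation}\label{eq:matching}
\text{the residues of $K_n$ along $s=0$ and along $t=0$ have the same limit as $\xi_n\to0$.}
\end{equation}

Let $v=-k^{2p-2}P(a_1,a_2)$ be the residue of $K_3$ along $k_3=0$. Let $V$ be the residue of $K_4$ along $s=0$, at the point $(k,-k,k',-k')$. It is symmetric within each of the pairs $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$, and it changes sign when the pairs are exchanged.

The residue of $K_4$ along $t=0$ and both residues of $K_5$ are computed in the same way. In each case, there is a triple of variables, which we relabel as $\xi_1,\xi_2,\xi_3$, with $k_1+k_2+k_3=0$ and $\omega_1=k_1k_2k_3$ on the polar hyperplane. Only the terms of \eqref{eq:K} with $J$ inside this triple have a pole there. So the residue $R$ satisfies
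$$
k_1k_2k_3R=\sum_{\mathrm{cyclic}}k_1\,C(a_2,a_3)\,w(\xi_1,\xi_2+\xi_3),
$$
where $w$ is the corresponding residue of $K_{n-1}$. Write $w(k;a,a')$ for $w((k,a),(-k,a'))$. At $a_3=0$ the right-hand side is
$$
k_1w(k_1;a_1,a_2)-(k_1+k_3)w(k_1+k_3;a_1,a_2)+k_3C(a_1,a_2)w(k_3;0,a_1+a_2).
$$
Therefore, as $\xi_3\to0$, the residue $R$ tends to
$$
\cD w:=\frac1{k^2}\Big(\d_k(kw)-C(a_1,a_2)\lim_{l\to0}w(l;0,a_1+a_2)\Big),
$$
provided that the limit in this formula exists. In particular,
$$
\cD v=-k^{2p-4}\tP,\qquad
\tP(a_1,a_2):=\begin{cases}(2p-1)P(a_1,a_2),&p\ge2,\\ P(a_1,a_2)-C(a_1,a_2)P(0,a_1+a_2),&p=1.\end{cases}
$$

For $n=4$, statement \eqref{eq:matching} says that $V\to\cD v$ as $\xi_4\to0$. This is exactly the limit needed to apply $\cD$ to $V$ as a function of its second pair. Denote by subscripts the pair on which $C$ or $\tP$ is evaluated. Then \eqref{eq:matching} for $n=5$ reads
$$
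\frac{\d_{k'}(k'V)+C_{34}\tP_{12}\,k^{2p-4}}{k'^2}=\frac{-\d_k(kV)+C_{12}\tP_{34}\,k'^{\,2p-4}}{k^2}.
$$
Put $A:=C_{34}\tP_{12}$, $B:=C_{12}\tP_{34}$ and $\cL V:=k^{-2}\d_k(kV)+k'^{-2}\d_{k'}(k'V)$. We have obtained
\begin{equation}\label{eq:ODE}
\cL V=B\,k^{-2}k'^{\,2p-4}-A\,k^{2p-4}k'^{-2}.
\end{equation}

\smallskip
{\it Step 3: solving \eqref{eq:ODE}.} The operator $\cL$ commutes with the multiplication by $k^2-k'^2$ and preserves the parity in $k$ and in $k'$. Let $V^+$ be the part of $V$ that is even in both variables. It also satisfies \eqref{eq:ODE}. On $s=0$ we have $\omega_1/s=k^2-k'^2$, so by \eqref{eq:K34} the function $kk'(k^2-k'^2)V$ is a polynomial in $k,k'$. Hence $U:=(k^2-k'^2)V^+$ is a polynomial, and it is homogeneous of degree $2p-2$. By \eqref{eq:ODE}, $\cL U$ vanishes at $k=k'$. By the Euler identity, its value there is $2p\,k^{-2}U(k,k)$. So $V^+$ is a polynomial.

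If $p=1$, then $V^+=0$ and $A=B$. If $p\ge2$, put $\phi_i(k)=k^{2i}/(2i+1)!!$ and $\phi_{-1}(k)=k^{-2}$. Then $k^{-2}\d_k(k\phi_i)=\phi_{i-1}$ for $i\ge0$. Writing $V^+=\sum_{i=0}^{p-2}v_i\,\phi_i(k)\phi_{p-2-i}(k')$, we turn \eqref{eq:ODE} into
$$
v_0=(2p-3)!!\,B,\qquad v_{i}+v_{i+1}=0\quad(0\le i<p-2),\qquad v_{p-2}=-(2p-3)!!\,A .
$$
Thus $A=(-1)^{p+1}B$ for all $p$. In other words,
\begin{equation}\label{eq:separation}
\frac{\tP(a_1,a_2)}{C(a_1,a_2)}=(-1)^{p+1}\frac{\tP(a_3,a_4)}{C(a_3,a_4)}\qquad\text{whenever } a_1+a_2+a_3+a_4=0 .
\end{equation}
For $p\ge2$ this gives the required form of $P$ and the parity of $M$. The equality $M(0)=0$ follows from $\d_uF=0$.

For $p=1$, we have $\tP(0,a)=0$, so \eqref{eq:separation} gives $\tP=0$. Again $P=CM(a_3)$ with $M(0)=0$. The symbol $F_3$ is a quadratic form on the plane $k_1+k_2+k_3=0$, so it is determined by its restrictions to the three lines $k_i=0$:
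$$
F_3=-C\big(k_2k_3M(a_1)+k_1k_3M(a_2)+k_1k_2M(a_3)\big).
$$
This is $O(k_3^2)$ at $a_3=0$ only if $M$ is even.

\smallskip
{\it Step 4: the case $M=0$.} Now $K_3$ is polynomial in the $k_i$ and vanishes at $\xi_3=0$. Replacing $F$ by the reduced cocycle $F-DK_3$, we can assume that $F_3=0$. Then $V=N/(k^2-k'^2)$, and \eqref{eq:ODE} gives $\cL N=0$. If $k^iN_i$ is the term of $N$ of lowest degree in $k$, then the lowest term of $\cL N$ is $(i+1)k^{i-2}N_i$. Hence $N=0$, and Lemma~\ref{lemma:reduction}(2) applies.
\end{proof}

\subsection{The geometric cocycles}

\begin{proposition}\label{proposition:geometric}
Let $\sigma=0$, and let $\rho(a)z^p$ be admissible. Then
$$
F^\rho_2=-\frac{2p+2}{(2p+3)!!}\,\rho(0)\,k^{2p+2}.
$$
If $\rho(0)=0$, then $F^\rho$ is reduced and $M=\rho/(2p-1)!!$.
\end{proposition}
\begin{proof}
Put $\Theta=\Theta_g^{\rho z^p}$. In \eqref{eq:H1}, the symbol $F^\rho_n$ comes from the genus $g=p+3-n$. The class $\lambda_g\DR_g$ vanishes on a separating divisor if one side has genus $h\ge1$ and carries no marking with $k_i\ne0$. Indeed, that side contributes $\pm\lambda_h^2$.

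Let $n=2$. Modulo such divisors, $\Theta=\rho(a_1)\tau-\rho(0)\kappa_p$, where the class $\tau$ depends on neither $\rho$ nor $m$. By Lemma~\ref{lemma:low}, $F^\rho_2$ does not depend on $a$. Taking $\rho$ nonconstant, we see that $\tau$ contributes zero. Since $\kappa_p=\pi_*\psi_3^{p+1}$, we get $F_2^\rho=-(2p+2)\rho(0)(h_{p+1})_2$.

Let $n=3$ and $\rho(0)=0$, and let $\pi$ forget the third marking. At $a_3=0$, the class $\lambda_g\Theta$ is a pullback by $\pi$. In \eqref{eq:Hain}, we have $\theta=\pi^*\theta(k_1,-k_1)+k_3\zeta+O(k_3^2)$ for a divisor class $\zeta$. Since $\pi_*\theta=gk_3^2$, we have $\pi_*\zeta=0$. So $\pi_*\theta^g=O(k_3^2)$, and $F^\rho$ is reduced.

Furthermore, $\Theta=\sum_{i=1}^3\rho(a_i)\tau_i$, where the classes $\tau_i$ do not depend on $\rho$. The class $\tau_3-\psi_3^p$ is supported on the divisors $\delta_h^{\{3\}}$, $h\ge1$, and so it does not contribute at $k_3=0$. Hence
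$$
k^{2p}P=(2p+1)(h_p)_2\,\rho(a_3)+k^{2p}\big(\beta_1\rho(a_1)+\beta_2\rho(a_2)\big)
$$
with constants $\beta_1,\beta_2$ independent of $\rho$. By Proposition~\ref{proposition:key}, $P$ is a function of $a_1+a_2$. Taking $\rho$ nonlinear, we get $\beta_1=\beta_2=0$.
\end{proof}

\subsection{Obstructions in the Moyal case}

\begin{lemma}\label{lemma:Moyal}
Let $\sigma\ne0$, and let $F$ be a cocycle of level $p\ge1$ with $F_2=0$, not necessarily Galilean.
\begin{enumerate}
\item If $P=0$, then $F$ is a coboundary.
\item If $P=CM(a_3)$ with $M(0)=0$, then $F$ is a coboundary.
\item If $P$ is a power series in $\sigma(a_1,a_2)$, then $P$ is a constant multiple of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting \eqref{eq:G34} in the degree $5$ part of \eqref{eq:cocycle}, we get
\begin{equation}\label{eq:five}
\omega_1G_5-\omega_2F_5=\sum_{|J|=2}k_J\big(q[J]-q[J^c]\big)C[J]F[J^c]+\frac13\sum_{l=1}^5k_l\dot S_l .
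\end{equation}
Here $\dot S_l$ is the derivative at $\tau=0$ of the expression $S_l$ from \eqref{eq:S}, in which the cubic symbol $C$ is replaced by $C+\tau F_3$. Note that $6(q[J]-q[J^c])=\sum_{j\in J}k_j^2-\sum_{j\notin J}k_j^2$.

\smallskip
(1) By Lemma~\ref{lemma:reduction}, we can assume that $F_3=0$, and it is enough to prove that $N=0$. Evaluate \eqref{eq:five} at $(k_1,\ldots,k_5)=(k,-k,k',-k',0)$ and $a_5=b$. Only the sets $J=\{i,5\}$ contribute, and we obtain
\begin{equation}\label{eq:N}
\sum_{i=1}^4\chi_i\,C(a_i,b)\,N^{(i)}=0,\qquad(\chi_1,\ldots,\chi_4):=(k',-k',k,-k).
\end{equation}
Here $N^{(i)}$ is $N$ with $a_i$ replaced by $a_i+b$. For $e\in\mbC^m$, let $Y_e=\sum_i\chi_i\,e\cdot\d_{a_i}$. This vector field preserves $a_1+\cdots+a_4$. The terms of first order in $b$ give $Y_eN=0$. Apply $Y_e^2$ to \eqref{eq:N}, with $e\notin\ker\sigma$, and divide by $\sigma(e,b)^2$. This gives \eqref{eq:N} with $\chi_i^3$ in place of $\chi_i$. Together, the two equations imply $C(a_1,b)N^{(1)}=C(a_2,b)N^{(2)}$. To first order in $b$, this says that $(\d_{a_1}-\d_{a_2})N=0$. So $N^{(1)}=N^{(2)}$. Since $C(a_1,b)\ne C(a_2,b)$, we get $N=0$.

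\smallskip
For (2) and (3), evaluate \eqref{eq:five} at $(k,-k,0,0,0)$. This gives $\dot S_1=\dot S_2$. Put $s=-a_1-a_2$, $\Pi=C+\tau P$, and
$$
f(b):=\frac{d}{d\tau}\Big|_{\tau=0}\Big(\Pi(a_1+s-b,a_2)\,\Pi(a_1,a_2+b)-\Pi(a_1+b,a_2)\,\Pi(a_1,a_2+s-b)\Big).
$$
The symbol $F_3$ vanishes when all its $k_i$ are zero, so the equation becomes
$$
C(a_4,a_5)f(a_3)+C(a_3,a_5)f(a_4)+C(a_3,a_4)f(a_5)=0,\qquad a_3+a_4+a_5=s .
$$
Since $f(s-b)=-f(b)$, the case $a_3=a_4=0$ gives $f(0)=0$. Differentiating in $a_3$ at $a_3=0$ with $a_4$ fixed, we get
\begin{equation}\label{eq:f}
\nabla f(b)=\cosh\sigma(s,b)\,\nabla f(0).
\end{equation}
Put $\alpha=\sigma(a_1,b)$, $\beta=\sigma(a_2,b)$ and $\gamma=\sigma(a_1,a_2)$. These polynomials are algebraically independent, and $\sigma(s,b)=-\alpha-\beta$.

\smallskip
(2) In this case, $f(b)=\big(M(b)+M(s-b)\big)\sinh\gamma\,\sinh(\alpha+\beta)$. By \eqref{eq:f}, we also have $f(b)=M(s)\sinh\gamma\,\sinh(\alpha+\beta)$. So $M$ is additive, hence linear. Then $P=-C\big(M(a_1)+M(a_2)\big)$ is removed by subtracting $DK$ with $K=K_2=k^{2p-1}M(a)$. Now apply (1).

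\smallskip
(3) Write $P=P(0,0)\,C+\varphi(\sigma(a_1,a_2))$. The series $\varphi$ is even and $\varphi(0)=0$. The contribution of the first summand to $f$ satisfies \eqref{eq:f}. Hence so does the contribution of the second, which is
$$
\varphi(\beta)\cosh(\gamma+\alpha)+\varphi(\gamma+\alpha)\cosh\beta-\varphi(\alpha)\cosh(\gamma-\beta)-\varphi(\gamma-\beta)\cosh\alpha .
$$
This expression vanishes at $\alpha+\beta=0$, so it equals $\lambda(\gamma)\sinh(\alpha+\beta)$ for some series $\lambda$. At $\beta=0$, we get
$$
\varphi(\gamma+\alpha)-\varphi(\alpha)\cosh\gamma-\varphi(\gamma)\cosh\alpha=\lambda(\gamma)\sinh\alpha .
$$
By symmetry, $\lambda=\lambda_0\sinh$ for a constant $\lambda_0$. The cases $\gamma=\pm\alpha$ give $2\varphi\cosh=\lambda_0\sinh^2$ and $\varphi=\lambda_0(\cosh-1)$. These are compatible only if $\lambda_0=0$. Thus $\varphi=0$.
\end{proof}

\subsection{The quadratic term}

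\begin{proposition}\label{proposition:quadratic}
Let $F$ be a Galilean cocycle of level $p\ge1$. If $\sigma\ne0$, or if $p$ is even, then $F_2=0$.
\end{proposition}
\begin{proof}
Choose a complement $W$ to $\ker\sigma$ in $\mbC^m$. The reductive group $\Gamma=\mathrm{Sp}(W)\times\mathrm{GL}(\ker\sigma)$ acts on symbols, preserving the bracket, the operator $\d_u$ and all the $h_d$. Let $E_p$ be the space of $\Gamma$-invariant cocycles of level $p$, modulo those that are coboundaries. The $\Gamma$-invariant part of $F$ is a Galilean cocycle, and by Lemma~\ref{lemma:low} it has the same quadratic symbol as $F$. So it is enough to prove that $\d_u\colon E_p\to E_{p-1}$ is injective.

Put $g_d=\frac{\delta h_{d+1}}{\delta u}$ for $d\ge-1$, and let $\d_1,\d_2$ be the Hamiltonian flows of $h_1,h_2$. Modulo total $y$-derivatives, there are unique homogeneous fluxes $j_d,j'_d$ with $\d_1g_d=\eps\d_xj_d$ and $\d_2g_d=\eps\d_xj'_d$. They satisfy $\d_2j_d=\d_1j_d'$. So $X_p:=\int j_p\,dx\,dy$ is an invariant cocycle of level $p$, and so is $h_{p+1}$. Since $[\d_u,\d_1]=\eps\d_x$, we have
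\begin{equation}\label{eq:gj}
\d_ug_d=g_{d-1},\qquad\d_uj_d=j_{d-1}+g_d .
\end{equation}
The quadratic terms of the equation $\d_1g_p=\eps\d_xj_p$ give $(X_p)_2=k^2(h_p)_2$. At $a_i=0$, the quadratic and cubic symbols of $h_1$ and $X_0$ are $(k^2/3,1)$ and $(k^2,2)$, respectively. There are no nonzero coboundaries of level $0$, so $h_1$ and $X_0$ are independent in $E_0$.

Suppose that $\sigma\ne0$. The invariants of two vectors under $\Gamma$ are generated by $\sigma(a_1,a_2)$ \cite{Wey39}. By Lemma~\ref{lemma:low} and Lemma~\ref{lemma:Moyal}(1),(3), we have $\dim E_p\le2$. The operator $\d_u^p$ sends $h_{p+1}$ and $X_p$ to the independent elements $h_1$ and $X_0+ph_1$. So $\d_u$ is injective on $E_p$.

Suppose that $\sigma=0$. Then invariant functionals contain no $y$-derivatives. This case is close to \cite[Section~5]{HI26}, and we include a short proof. The quantities $F_2$ and $P$ each involve one constant, and $N$ is a symmetric form of degree $p-1$ in $k^2,k'^2$. By Lemma~\ref{lemma:reduction}, $\dim E_p\le\lfloor\frac{p+5}{2}\rfloor$.

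Put $(g_{-2},j_{-2})=(1,0)$, $(g_{-3},j_{-3})=(0,-1)$ and $g_{-4}=j_{-4}=0$. Then \eqref{eq:gj} holds for $d\ge-3$. Consider the current--current deformations (cf.\ \cite{SZ17})
$$
T_{i,l}:=\int(g_ij_l-g_lj_i)\,dx\,dy,\qquad-3\le i<l,\quad i+l=p-2 .
$$
There are exactly $\lfloor\frac{p+5}{2}\rfloor$ of them. We have $T_{-3,p+1}=h_{p+1}$ and $T_{-2,p}=X_p$. For $i\ge-1$, the functional $T_{i,l}$ is a cocycle, because
$$
\d_2(g_ij_l-g_lj_i)-\d_1(g_ij'_l-g_lj'_i)=\eps\d_x(j_i'j_l-j_ij_l').
$$
It has no quadratic part, since the linear part of $j_d$ is $\frac13\eps^2\d_x^2$ applied to that of $g_d$.

By \eqref{eq:gj}, $\d_uT_{i,l}=T_{i-1,l}+T_{i,l-1}$. We prove by induction on $p$ that the $T_{i,l}$ are independent in $E_p$. The case $p=0$ was checked above. Suppose that $\d_u$ sends $T=\sum x_iT_{i,p-2-i}$ to zero in $E_{p-1}$. Then $x_i+x_{i+1}=0$ for $2i<p-3$, where $x_i:=0$ for $2i\ge p-2$. If $p$ is even, all the $x_i$ vanish. If $p$ is odd, then $x_i=(-1)^ix_{-2}$, and
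$$
T_2=x_{-2}\left(\frac1{(2p+1)!!}-\frac1{(2p+3)!!}\right)k^{2p+2}.
$$
So $T$ is a coboundary only if all the $x_i$ vanish. Thus the $T_{i,l}$ form a basis of $E_p$, and $\d_u$ is injective for even $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:linear}]
We first reduce to the case $F_2=0$. If $\sigma=0$ and $p$ is odd, we subtract $F^\rho$ with a constant $\rho$, using Lemma~\ref{lemma:low} and Proposition~\ref{proposition:geometric}. Otherwise, Proposition~\ref{proposition:quadratic} applies. By Lemma~\ref{lemma:reduction}(4), we can now assume that $F$ is reduced. Let $M$ be given by Proposition~\ref{proposition:key}.

If $\sigma\ne0$, then $F$ is a coboundary by Lemma~\ref{lemma:Moyal}(2). If $\sigma=0$, put $\rho=(2p-1)!!\,M$. Then $F-F^\rho$ is a coboundary by Propositions~\ref{proposition:key} and~\ref{proposition:geometric}. In both cases $K\in\fg$ by Lemma~\ref{lemma:reduction}(3).

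Finally, suppose that $F^\rho$ is a coboundary. Then $F_2^\rho=0$, so $\rho(0)=0$. Hence $F^\rho$ is reduced, and $\rho=0$ by Lemma~\ref{lemma:reduction}(5).
\end{proof}

\section{Proof of the classification theorem}

In this section, we deduce Theorem~\ref{theorem:main} from Theorem~\ref{theorem:linear} by induction on the level.

\subsection{Existence of the normal form}

Let $H$ be integrable, with an integral $H'$. The transformation generated by $K=K_2=-\nu(a)/k$ multiplies all symbols by $\exp\sum\nu(a_i)$. By Lemma~\ref{lemma:leading} and Proposition~\ref{proposition:Jordan}, we can therefore assume that $(H,H')$ equals the pair $(h_1,h_2)$ of Section~\ref{subsection:Moyal} plus terms of positive level.

We compare $(H,H')$ with a commuting pair $(Z,Z')$. If $\sigma\ne0$, this pair is $(h_1,h_2)$. If $\sigma=0$, it is $(H_1^{4,r},H_2^{4,r})$, and initially $r=0$. Suppose that $H$ and $Z$ agree in all levels less than $p$, where $p\ge1$. Then so do $H'$ and $Z'$. Otherwise, the lowest component of $H'-Z'$ would commute with $h_1$. It would be a nonzero multiple of some $h_d$, although it vanishes at $\eps=\mu=0$.

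It follows that the level $p$ components $F$ of $H-Z$ and $G$ of $H'-Z'$ satisfy \eqref{eq:cocycle}, and $\d_uF=0$. By Theorem~\ref{theorem:linear}, $F=F^\rho+DK$ with $K\in\fg$, where the first term is absent if $\sigma\ne0$. Apply $\exp\{-K,\cdot\}$ to $H$ and $H'$, and, if $\sigma=0$, replace $r$ by $r+\rho z^p$. The lower levels do not change, and now $H$ and $Z$ agree in level $p$. The transformation used at this step is the identity up to terms raising the weight by at least $2p$. So the infinite composition converges, and it takes $H$ to $H^{4,\sigma}$ or to some $H_1^{4,r}$.

\subsection{Uniqueness}

Suppose that $\exp\{K,\cdot\}$, $K\in\fg$, takes one Hamiltonian from the list to another. The quadratic symbol is preserved, so they have the same $c$, and we can take $c=4$. Let $\nu(a)/k$ be the weight $3$ part of $K$. Then $\cosh\sigma'=\exp(-\sum\nu(a_i))\cosh\sigma$, where the form is taken to be zero for the first family. The terms of first order in $a_2$ show that $\nu$ is linear. Hence $\sigma'=\pm\sigma$. A linear $\nu$ acts trivially, and we discard it.

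It remains to treat the case where $H_1^{4,r}$ is taken to $H_1^{4,r'}$. If $K\ne0$, let $K^0$ be its component of lowest weight. It is odd, so $DK^0\ne0$ by Lemma~\ref{lemma:low}, and $DK^0$ is the lowest component of $H_1^{4,r'}-H_1^{4,r}$. Thus this difference is either zero or begins with a coboundary. If $r'-r=\rho z^p+O(z^{p+1})$ with $\rho\ne0$, the difference begins with $F^\rho$, which is not a coboundary by Theorem~\ref{theorem:linear}. Hence $r'=r$. This completes the proof of Theorem~\ref{theorem:main}. \qed

\section{Deformations of the Riemann equation and a characterization of ncKdV}

In this section, we determine which equations reduce to $u_t=uu_x$ at $\eps=0$, and we single out equation \eqref{eq:ncKdV} among them. We then compare our formulas with two known cases.

\begin{corollary}\label{corollary:Riemann}
An integrable Hamiltonian of KdV type with $H|_{\eps=0}=\int\frac{u^3}{6}\,dx\,dy$ is equivalent to a unique $H_1^{c,r}$, and each $r_p$ is a polynomial of degree at most $p+1$. Conversely, every such $H^{c,r}_1$ equals $\int\frac{u^3}{6}\,dx\,dy$ at $\eps=0$.
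\end{corollary}
\begin{proof}
Let $n=p+3$. From \eqref{eq:Theta}, we obtain
\begin{equation}\label{eq:genus0}
\int_{\oM_{0,n}}\Theta_0^{\rho z^p}(A)=-\frac12\sum_{I\subset[n]}(-1)^{|I|}\rho(a_I).
\end{equation}
This is an $n$-th finite difference, so it vanishes if $\deg\rho\le p+1$. In that case $\Theta_0^{\rho z^p}=0$ for any number of markings. This follows by induction from \eqref{eq:additive} and Poincar\'e duality, because in genus $0$ the cohomology is spanned by the classes of boundary strata. The converse statement is proved.

Suppose that $\rho$ has a nonzero term of degree $j>p+1$. Then $j\ge n$, and $j-n$ is even. Restrict the $a_i$ to a line on which this term is nonzero. Its contribution to \eqref{eq:genus0} becomes a nonzero multiple of the degree $j$ part of $\prod\sinh(a_i/2)$. This part is $\prod a_i$ times a polynomial in the $a_i^2$ with positive coefficients. So \eqref{eq:genus0} is nonzero.

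Now let $H|_{\eps=0}=\int\frac{u^3}{6}\,dx\,dy$. Then $C=1$, so $H$ is brought to the form $H_1^{c,r}$ by transformations whose generators are polynomial in the $k_i$. These do not change $H|_{\eps=0}$. If $p$ were minimal with $\deg r_p>p+1$, then the symbol $(H_1^{c,r})_{p+3}$ at $k_i=0$ would be $p+1$ times the nonzero integral \eqref{eq:genus0} with $\rho=r_p$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $m=1$, and let $H$ be an integrable Hamiltonian of KdV type with $H|_{\eps=0}=\int\frac{u^3}{6}\,dx\,dy$. Suppose that equation \eqref{eq:general} is invariant under the scaling
$$
(x,y,t,u)\mapsto(\lambda x,\lambda^{-1}y,\lambda^3t,\lambda^{-2}u).
$$
Then, after a rescaling of $\eps$ and $\mu$, it is equivalent to the KdV equation or to the ncKdV equation \eqref{eq:ncKdV}.
\end{corollary}
\begin{proof}
The scaling multiplies the component of $H$ of level $p$ and of degree $j$ in $a$ by $\lambda^{j-2p}$. This operation respects equivalence, and on the first family it replaces $r(z,a)$ by $r(\lambda^{-2}z,\lambda a)$. By the uniqueness in Theorem~\ref{theorem:main}, $r_p$ is homogeneous of degree $2p$. By Corollary~\ref{corollary:Riemann}, only $p=1$ is possible. So $r$ is a multiple of $za^2$.
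\end{proof}

Proposition~\ref{proposition:geometric} can be checked in the following two cases, both with $p=1$ and $c=4$.
\begin{enumerate}
\item Let $m=1$ and $\rho=a^2/2$. The proposition gives $P=a_3^2/2$. After the substitution $\eps\mapsto2\eps$, the cubic symbol of the Hamiltonian of \eqref{eq:ncKdV} is $\cosh(k_1a_2-k_2a_1)$. At $k_3=0$, its level $1$ part is indeed $k^2a_3^2/2$.
\item Let $\rho=1$. The proposition gives $F_2=-\frac4{15}k^4$. On curves of compact type, $\Theta^z_g=-12\lambda_1$. The DR hierarchy of the total Chern class of the Hodge bundle was computed in \cite{Bur15}, and it gives $4\int_{\oM_{2,2}}\lambda_2\lambda_1\DR_2(k,-k)=k^4/720$. So \eqref{eq:H1} yields $F_2=-12\cdot4^2\cdot k^4/720=-\frac4{15}k^4$, as expected.
\end{enumerate}

\begin{thebibliography}{BDGR18}

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin. {\it On the strong DR/DZ equivalence conjecture}. arXiv:2405.12334.

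\bibitem[BSS24]{BSS24} X. Blot, A. Sauvaget, S. Shadrin. {\it The master relation for polynomiality and equivalences of integrable systems}. arXiv:2406.16632.

\bibitem[Bur15]{Bur15} A. Buryak. {\it Double ramification cycles and integrable hierarchies}. Comm. Math. Phys. 336 (2015).

\bibitem[BDGR18]{BDGR18} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi. {\it Tau-structure for the double ramification hierarchies}. Comm. Math. Phys. 363 (2018).

\bibitem[BR21]{BR21} A. Buryak, P. Rossi. {\it Quadratic double ramification integrals and the noncommutative KdV hierarchy}. Bull. Lond. Math. Soc. 53 (2021).

\bibitem[BR22]{BR22} A. Buryak, P. Rossi. {\it A generalization of Witten's conjecture for the Pixton class and the noncommutative KdV hierarchy}. arXiv:2103.04630.

\bibitem[BR23]{BR23} A. Buryak, P. Rossi. {\it Intersection numbers with Pixton's class and the noncommutative KdV hierarchy}. arXiv:2308.13258.

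\bibitem[BR25]{BR25} A. Buryak, P. Rossi. {\it Deformations of the Riemann hierarchy and the geometry of $\oM_{g,n}$}. arXiv:2504.02079.

\bibitem[DM00]{DM00} A. Dimakis, F. M\"uller-Hoissen. {\it The Korteweg--de-Vries equation on a noncommutative space-time}. Phys. Lett. A 278 (2000).

\bibitem[DLYZ16]{DLYZ16} B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang. {\it Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}. Adv. Math. 293 (2016).

\bibitem[FMN09]{FMN09} E. V. Ferapontov, A. Moro, V. S. Novikov. {\it Integrable equations in $2+1$ dimensions: deformations of dispersionless limits}. arXiv:0903.3586.

\bibitem[GD75]{GD75} I. M. Gelfand, L. A. Dikii. {\it Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}. Russian Math. Surveys 30 (1975).

\bibitem[Hai13]{Hai13} R. Hain. {\it Normal functions and the geometry of moduli spaces of curves}. Handbook of Moduli, Vol.~I, International Press, 2013.

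\bibitem[HI26]{HI26} F. Hern\'andez Iglesias. {\it A proof of the Hodge universality conjecture at nonzero dispersion}. arXiv:2609.11469.

\bibitem[Jac68]{Jac68} N. Jacobson. {\it Structure and representations of Jordan algebras}. American Mathematical Society, 1968.

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine. {\it Double ramification cycles on the moduli spaces of curves}. Publ. Math. IH\'ES 125 (2017).

\bibitem[Kon92]{Kon92} M. Kontsevich. {\it Intersection theory on the moduli space of curves and the matrix Airy function}. Comm. Math. Phys. 147 (1992).

\bibitem[OS98]{OS98} P. J. Olver, V. V. Sokolov. {\it Integrable evolution equations on associative algebras}. Comm. Math. Phys. 193 (1998).

\bibitem[PPZ15]{PPZ15} R. Pandharipande, A. Pixton, D. Zvonkine. {\it Relations on $\oM_{g,n}$ via $3$-spin structures}. J. Amer. Math. Soc. 28 (2015).

\bibitem[SW98]{SW98} J. A. Sanders, J. P. Wang. {\it On the integrability of homogeneous scalar evolution equations}. J. Differential Equations 147 (1998).

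\bibitem[SZ17]{SZ17} F. A. Smirnov, A. B. Zamolodchikov. {\it On space of integrable quantum field theories}. Nuclear Phys. B 915 (2017).

\bibitem[Svi91]{Svi91} S. I. Svinolupov. {\it Jordan algebras and generalized Korteweg--de Vries equations}. Theoret. and Math. Phys. 87 (1991).

\bibitem[Wey39]{Wey39} H. Weyl. {\it The classical groups}. Princeton University Press, 1939.

\bibitem[Wit91]{Wit91} E. Witten. {\it Two-dimensional gravity and intersection theory on moduli space}. Surveys in Differential Geometry 1 (1991).

\bibitem[ZS80]{ZS80} V. E. Zakharov, E. I. Schulman. {\it Degenerative dispersion laws, motion invariants and kinetic equations}. Physica D 1 (1980).

\end{thebibliography}

\end{document}
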